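\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\vphi}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\nab}{\nabla^{b}}
\newcommand{\Tb}{T^{b}}
\newcommand{\ddb}{\partial\bar\partial}

\begin{document}

\title[A short proof for balanced BTP manifolds]
{A short proof of the Fino--Vezzoni conjecture for balanced Bismut torsion-parallel manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C55 (primary), 53C05 (secondary)}
\keywords{Balanced metrics; pluriclosed metrics; Bismut connection; parallel torsion; Bott--Chern class}

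\begin{abstract}
Chen and Zheng showed that a compact complex manifold with a balanced Bismut torsion-parallel metric and a pluriclosed metric is K\"ahler. We give a short proof which involves no averaging. The K\"ahler metric is the parallel metric of largest volume in the Bott--Chern class of the balanced one.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

For a Hermitian manifold $(M^n,g)$ with fundamental form $\om$, the K\"ahler condition $d\om=0$ has two standard relaxations. The metric is {\em balanced} when $d(\om^{n-1})=0$, and it is {\em pluriclosed} when $\ddb\om=0$. Fino and Vezzoni predicted that a compact non-K\"ahler manifold never has metrics of both kinds.

\begin{conjecture}[Fino--Vezzoni, \cite{FV15,FV16}]
Every compact complex manifold which carries both a balanced metric and a pluriclosed metric also carries a K\"ahler metric.
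\end{conjecture}

A single metric with both properties is K\"ahler, by Alexandrov and Ivanov \cite{AI}, so the difficulty lies in relating two different metrics. This was done by Chiose in Fujiki's class \cite{Chiose}, by Verbitsky on twistor spaces \cite{Verbitsky}, and by Kwong on compact quotients of homogeneous spaces with compact isotropy \cite{Kwong}. Proofs of the full conjecture have very recently appeared in preprints of Chen and Zheng \cite{CZgeneral} and of Conti and Marigliano \cite{CM}. Both are long analytic arguments which construct a closed positive current and then reduce to Chiose's theorem.

This note concerns a case where linear algebra suffices. Among the Hermitian connections of $g$, exactly one has totally skew-symmetric torsion; it is the {\em Bismut connection} $\nab$ \cite{Bismut}. The metric is {\em Bismut torsion-parallel}, or {\em BTP}, when the torsion $\Tb$ of this connection satisfies $\nab\Tb=0$. Zhao and Zheng settled the conjecture for BTP threefolds \cite{ZZcurvature,ZZthreefold}, and Chen and Zheng settled it for balanced BTP manifolds of any dimension \cite[Theorem 1]{CZbtp}. We give a simpler proof of the latter result, which also locates the K\"ahler metric in the Bott--Chern class of $g$.

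\begin{theorem}\label{thm:main}
Let $g$ be a balanced BTP metric, with fundamental form $\om$, on a compact complex manifold $M^n$. If there is a pluriclosed Hermitian metric $h$ on $M$, then there is a K\"ahler metric on $M$. Its fundamental form $\rho$ can be chosen so that $\nab\rho=0$ and $\rho^{n-1}-\om^{n-1}$ is $\ddb$-exact.
\end{theorem}

The proof in \cite{CZbtp} averages $h$ over the closure of the Bismut holonomy group. It then maximizes a determinant along closed forms obtained from the BTP curvature identities and the torsion Lie algebra. The simplest earlier proof that we know is in the sequel \cite{CZparallel}, which follows the scheme of \cite{Kwong} and treats all Hermitian connections with parallel torsion. There one constructs a symmetrization operator onto parallel forms, shows that it commutes with $d$, and identifies it with a holonomy average in order to see that it preserves positivity. One then maximizes the volume among parallel metrics in the Aeppli class of the symmetrized pluriclosed metric, shows that the maximizer is balanced, and applies \cite{AI}. In both proofs the metric being deformed is $h$, and much of the work goes into making it parallel.

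We deform $g$ instead, since it is parallel already. Consider the parallel positive $(1,1)$-forms $\rho$ for which $\rho^{n-1}-\om^{n-1}$ is $\ddb$-exact. Integration against the pluriclosed metric bounds the forms $\rho^{n-1}$, so some $\rho$ has the largest volume. This is the only use of $h$, and it does not require $h$ to be parallel. When $\rho^{n-1}$ moves in the direction $\sqrt{-1}\,\ddb(\rho^{n-2})$, the derivative of the volume is a positive multiple of $\|\partial\rho\|^2$. Hence the maximizer is K\"ahler. No symmetrization, holonomy group or curvature identity is needed, and we prove every lemma that we use.

Several ingredients are borrowed. The idea of maximizing a determinant over a finite-dimensional family is from \cite{Kwong,CZbtp}. Lemma \ref{lem:parallel}, and the combination of the form $\sqrt{-1}\,\ddb(\rho^{n-2})$ with the Hodge--Riemann relation, occur in \cite{CZbtp}; the same form drives the flow of Phong, Picard and Zhang \cite{PPZ}. Recovering a metric from its $(n-1)$-st power goes back to Michelsohn \cite{Michelsohn}. Deformations of that power by $\ddb$-exact forms were used by Fu, Wang and Wu \cite{FWW}, and a related variational problem on a full balanced class is discussed in the appendix of \cite{GRST}. Our contribution is to maximize over the parallel forms in the class of $\om^{n-1}$, which makes the remaining steps of the earlier proofs unnecessary.

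\section{Preliminaries}\label{sec:prelim}

In this section and the next, $(M^n,g)$ is a compact connected BTP manifold with $n\geq3$, and {\em parallel} means $\nab$-parallel. Given a local unitary frame $e_1,\ldots,e_n$ of $T^{1,0}M$ with dual coframe $\vphi_1,\ldots,\vphi_n$, put $\sigma_i=\sqrt{-1}\,\vphi_i\wedge\bar\vphi_i$. Then $\om=\sum_i\sigma_i$ and $dV_g=\sigma_1\wedge\cdots\wedge\sigma_n$.

A Hermitian endomorphism $H$ of $T^{1,0}M$ determines two real forms,
$$
\alpha_H=\sqrt{-1}\sum_{i,j}g(He_i,\bar e_j)\,\vphi_i\wedge\bar\vphi_j,
\qquad
\Omega_H=*\alpha_H,
$$
where $*$ is the Hodge star of $g$. The linear maps $H\mapsto\alpha_H$ and $H\mapsto\Omega_H$ are bijections onto the real $(1,1)$-forms and the real $(n-1,n-1)$-forms, respectively. They commute with $\nab$, because $\nab$ preserves $g$ and the complex structure.

At a given point, choose the frame so that $He_i=\lambda_ie_i$. Then $\alpha_H=\sum_i\lambda_i\sigma_i$ and $\Omega_H=\sum_i\lambda_i\bigwedge_{j\neq i}\sigma_j$, from which we read off
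\begin{align}
\alpha_E\wedge\Omega_H&=\tr(EH)\,dV_g
&&\text{for every Hermitian }E,\label{eq:pairing}\\
(\det H)\,(\alpha_{H^{-1}})^{n-1}&=(n-1)!\,\Omega_H
&&\text{if }H>0.\label{eq:root}
\end{align}
In particular, $\om^{n-1}=(n-1)!\,\Omega_I$ for the identity endomorphism $I$.

Let $\mathcal P$ be the real vector space of parallel Hermitian endomorphisms. An element of $\mathcal P$ is recovered from its value at one point by parallel transport. Hence $\mathcal P$ is finite-dimensional, and its elements have constant eigenvalues. We may therefore regard $\tr$ and $\det$ as real-valued functions on $\mathcal P$.

The BTP hypothesis enters only through the following lemma.

\begin{lemma}\label{lem:parallel}
If a differential form $\beta$ is parallel, then so are $d\beta$, $\partial\beta$ and $\bar\partial\beta$.
\end{lemma}

\begin{proof}
Substitute $[X,Y]=\nab_XY-\nab_YX-\Tb(X,Y)$ in the invariant formula for $d\beta$. As $\nab\beta=0$, what remains is
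$$
d\beta(X_0,\ldots,X_k)=\sum_{i<j}(-1)^{i+j+1}
\beta\bigl(\Tb(X_i,X_j),X_0,\ldots,\widehat{X_i},\ldots,\widehat{X_j},\ldots,X_k\bigr).
$$
This is a contraction of parallel tensors, so it is parallel. The claims for $\partial\beta$ and $\bar\partial\beta$ follow because $\nab$ preserves bidegree.
\end{proof}

We also need the classical pointwise Hodge--Riemann relation in bidegree $(2,1)$.

\begin{lemma}\label{lem:HR}
Let $\rho$ be a positive $(1,1)$-form, and let $\beta$ be a $(2,1)$-form with $\beta\wedge\rho^{n-2}=0$. Then the top-degree form $-\sqrt{-1}\,\beta\wedge\bar\beta\wedge\rho^{n-3}$ is nonnegative, and it vanishes only where $\beta$ does.
\end{lemma}

\begin{proof}
Take the coframe to be unitary for $\rho$, so that $\rho=\sum_i\sigma_i$, and write
$$
\beta=\sum_{i<j,\ k\neq i,j}a_{ijk}\,\vphi_i\wedge\vphi_j\wedge\bar\vphi_k
+\sum_{i,j}b_{ij}\,\vphi_i\wedge\sigma_j,
\qquad b_{ii}=0.
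$$
The hypothesis says that $\sum_jb_{ij}=0$ for each $i$. The only monomials of $\beta\wedge\bar\beta$ which survive multiplication by $\rho^{n-3}$ are multiples of some $\sigma_i\wedge\sigma_j\wedge\sigma_k$. Collecting them gives
\[
-\sqrt{-1}\,\beta\wedge\bar\beta\wedge\frac{\rho^{n-3}}{(n-3)!}
=\Bigl(\sum|a_{ijk}|^2-\sum_i\sum_{j\neq k}b_{ij}\overline{b_{ik}}\Bigr)\frac{\rho^n}{n!}
=\Bigl(\sum|a_{ijk}|^2+\sum|b_{ij}|^2\Bigr)\frac{\rho^n}{n!}.\qedhere
\]
\end{proof}

\section{Determinant maximization in the Bott--Chern class}\label{sec:max}

Suppose now that $M$ also has a pluriclosed metric $h$, with fundamental form $\om_h$. Define a linear subspace and a closed subset of $\mathcal P$ by
$$
\mathcal E=\{F\in\mathcal P:\ \Omega_F\text{ is }\ddb\text{-exact}\},
\qquad
\mathcal C=\{H\in I+\mathcal E:\ H\geq0\}.
$$

\begin{lemma}\label{lem:compact}
The set $\mathcal C$ is compact.
\end{lemma}

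\begin{proof}
Write $\om_h=\alpha_G$. Since $M$ is compact, $G\geq\varepsilon I$ for some constant $\varepsilon>0$. By Stokes' theorem, $\int_M\om_h\wedge\ddb\psi=\int_M\ddb\om_h\wedge\psi=0$ for every $(n-2,n-2)$-form $\psi$. Together with \eqref{eq:pairing}, this gives
$$
\varepsilon\Vol_g(M)\tr H\leq\int_M\tr(GH)\,dV_g
=\int_M\om_h\wedge\Omega_H=\int_M\om_h\wedge\Omega_I
$$
for all $H\in\mathcal C$. The right side does not depend on $H$, and $H\geq0$, so the eigenvalues of $H$ are uniformly bounded. Thus $\mathcal C$ is a closed bounded subset of a finite-dimensional space.
\end{proof}

\begin{proposition}\label{prop:max}
There is a parallel positive $(1,1)$-form $\rho$ such that
\begin{enumerate}
\item $\rho^{n-1}-\om^{n-1}$ is $\ddb$-exact;
\item $\rho\wedge\Omega_F=0$ for every $F\in\mathcal E$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:compact}, $\det$ attains its maximum on $\mathcal C$ at some $D$. Since $I\in\mathcal C$, we have $\det D\geq1$, and so $D>0$. Put
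$$
\rho=(\det D)^{1/(n-1)}\,\alpha_{D^{-1}}.
$$
This form is parallel and positive. By \eqref{eq:root}, $\rho^{n-1}-\om^{n-1}=(n-1)!\,\Omega_{D-I}$, which proves (1). If $F\in\mathcal E$, then $D+tF\in\mathcal C$ for small $|t|$, so
$$
0=\frac{d}{dt}\Big|_{t=0}\log\det(D+tF)=\tr(D^{-1}F).
$$
By \eqref{eq:pairing}, this is (2).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may treat each component of $M$ separately, and for $n\leq2$ we may take $\rho=\om$. So let $M$ be connected with $n\geq3$, and let $\rho$ be given by Proposition \ref{prop:max}. Since $g$ is balanced, part (1) shows that $\rho^{n-1}$ is closed, and therefore
\begin{equation}\label{eq:primitive}
\partial\rho\wedge\rho^{n-2}=0.
\end{equation}
The real $(n-1,n-1)$-form $\sqrt{-1}\,\ddb(\rho^{n-2})$ is parallel by Lemma \ref{lem:parallel}, so it equals $\Omega_F$ for some $F\in\mathcal E$. Part (2) and Stokes' theorem now give
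$$
0=\int_M\rho\wedge\sqrt{-1}\,\ddb(\rho^{n-2})
=(n-2)\int_M\bigl(-\sqrt{-1}\,\partial\rho\wedge\bar\partial\rho\wedge\rho^{n-3}\bigr).
$$
By \eqref{eq:primitive} and Lemma \ref{lem:HR}, the last integrand is nonnegative and vanishes only where $\partial\rho$ does. Hence $\partial\rho=0$ on $M$. As $\rho$ is real and positive, it is a K\"ahler form.
\end{proof}

\begin{remark}
The skew-symmetry of the torsion was never used, and one further step recovers \cite[Theorem 1.2]{CZparallel} for $n\geq3$. Replace $\nab$ by any Hermitian connection of $g$ with parallel torsion, and suppose that the balanced metric is some $\om_0$, possibly different from $\om$. The proof above, with $I+\mathcal E$ replaced by $K+\mathcal E$, yields a parallel K\"ahler form once we have $K\in\mathcal P$ with $K>0$ and $d\Omega_K=0$.

By \eqref{eq:root}, $\om_0^{n-1}=\Omega_B$ with $B>0$. Let $K$ be the $L^2$-orthogonal projection of $B$ onto $\mathcal P$; this is the symmetrization of \cite{CZparallel} in another guise. The spectral projection $P$ for an eigenvalue $\lambda$ of $K$ is a polynomial in $K$, so it lies in $\mathcal P$. Thus
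$$
\lambda\int_M\tr P\,dV_g=\int_M\tr(PK)\,dV_g=\int_M\tr(PB)\,dV_g>0,
$$
and $K>0$. Next put $\beta=*d\Omega_K$. By Lemma \ref{lem:parallel}, the $(1,1)$-part of $d\beta$ is $\alpha_E$ for some $E\in\mathcal P$. Stokes' theorem and \eqref{eq:pairing} then give
$$
\int_M\beta\wedge d\Omega_K=\int_Md\beta\wedge\Omega_K=\int_Md\beta\wedge\om_0^{n-1}=0.
$$
The left side is $-\|d\Omega_K\|_{L^2}^2$, so $d\Omega_K=0$.
\end{remark}

\end{document}
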